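\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\EB}{\mathbf{E}_B}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Homogenisation of a singular random potential\\ with one corrector and four moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hairer, Pardoux and Piatnitski on the
one-dimensional heat equation with a large random potential whose spatial
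oscillations are faster than its temporal ones. The proof uses a single corrector,
whose moments are estimated only up to order four, and the Feynman--Kac formula. It
requires neither H\"older spaces nor parabolic regularity theory. The theorem is
obtained under weaker assumptions on both the potential and the initial condition.
\end{abstract}

\section{Introduction}

This article is concerned with the behaviour as $\eps\to0$ of the solution to
\begin{equation}\label{e:orig}
\partial_t u^\eps=\partial_x^2u^\eps+V_\eps u^\eps\;,\qquad u^\eps(\cdot,0)=u_0\;,
\qquad V_\eps(x,t)=\eps^{-\beta}V\Bigl(\frac x\eps,\frac t{\eps^\alpha}\Bigr)\;,
\end{equation}
on the real line, for a centred stationary random field $V$. Potentials that do not
depend on time are the subject of \cite{IPP,Bal}. In the time-dependent case, Pardoux and
Piatnitski \cite{PP} obtained a deterministic limit for $\alpha\ge2$ and
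$\beta=\alpha/2$. The range they left open,
\[
0<\alpha<2\;,\qquad \beta=\frac12+\frac\alpha4\;,
\]
is the one considered here. It was settled by Hairer, Pardoux and Piatnitski \cite{HPP},
who showed that $u^\eps$ converges to the solution of
\begin{equation}\label{e:limit}
\partial_tu=\partial_x^2u+\bar Vu\;,\qquad u(\cdot,0)=u_0\;,
\end{equation}
where, in terms of the covariance $\Phi(x,t)=\E V(0,0)V(x,t)$,
\begin{equation}\label{e:Vbar}
\bar V=\frac1{2\sqrt\pi}\int_0^\infty\frac{\overline\Phi(t)}{\sqrt t}\,dt\;,\qquad
\overline\Phi(t)=\int_\R\Phi(x,t)\,dx\;.
\end{equation}

The proof in \cite{HPP}, which is the only one we know of in this regime, is analytic. It
introduces two correctors, bounds moments of all orders through a dyadic decomposition of
the heat kernel, and solves the transformed equation in weighted H\"older spaces with
coefficients of negative regularity. Among later works, \cite{HP} treats semilinear
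equations on a bounded domain in the diffusive scaling by means of regularity structures,
while \cite{GB} uses the Feynman--Kac formula for imaginary potentials in dimension
$d\ge3$. In the latter setting, the exponential in that formula has modulus one.

Our purpose is to show that the Feynman--Kac formula also leads to a short proof for
\eqref{e:orig}. The point is that a fourth moment bound on the gradient of the first
corrector is already enough to control the exponential.

\subsection{Assumptions on the potential}

Dependence is measured as in \cite{HPP}, with $\R^2$ carrying the distance
$|x-x'|+|t-t'|$.

\begin{definition}
For $r\ge0$, the maximal correlation $\rho(r)$ is the least constant such that
$|\Cov(\xi_1,\xi_2)|\le\rho(r)\sqrt{\Var\xi_1\Var\xi_2}$ whenever $\xi_1$ and $\xi_2$ are
square integrable functions of the restrictions of $V$ to two compact sets lying at
distance at least $r$ from each other.
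\end{definition}

\begin{assumption}\label{ass:V}
The field $V$ is jointly measurable, stationary and centred, with $\E V(0,0)^6<\infty$.
There are constants $C$ and $q>4$ such that $\rho(r)\le C(1+r)^{-q}$ for all $r\ge0$.
\end{assumption}

\subsection{Statement of the result}

By a solution we always mean a continuous mild solution which grows at most exponentially
in $x$, uniformly on bounded time intervals. Existence and uniqueness are part of
Lemma~\ref{lem:FK} below.

\begin{theorem}\label{th:main}
Let $0<\alpha<2$ and $\beta=1/2+\alpha/4$. Suppose that Assumption~\ref{ass:V} holds and
that $u_0$ is continuous and of at most exponential growth. Then, for every compact
$K\subset\R\times[0,\infty)$, the solutions to \eqref{e:orig} and \eqref{e:limit} satisfy
\[
\sup_K|u^\eps-u|\to0\qquad\text{in probability as }\eps\to0\;.
\]
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{HPP}. There, it is assumed in addition that $V$ is
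continuous and $\mathcal C^1$ in $x$, that $V$ and $\partial_xV$ have moments of all
orders, that the bound on $\rho$ holds for every $q$, and that $u_0\in\mathcal C^{3/2}$.
\end{remark}

Our only corrector is the solution $Y^\eps$ to
\[
\partial_tY^\eps=\partial_x^2Y^\eps+V_\eps\;,\qquad Y^\eps(\cdot,0)=0\;,
\]
and we write $b^\eps=\partial_xY^\eps$. By It\^o's formula, the exponent in the
Feynman--Kac formula is the sum of $Y^\eps$ and a stochastic integral of $b^\eps$. We will
see that the theorem therefore reduces to two facts:
\begin{enumerate}
\item The corrector $Y^\eps$ tends to $0$ locally uniformly.
\item The function $(b^\eps)^2$ tends to $\bar V$ \emph{weakly} in a weighted $L^2$ space.
\end{enumerate}
Indeed, integration along a Brownian path turns weak convergence in that space into strong
convergence, and turns bounded sets into families with bounded exponential moments
(Lemma~\ref{lem:Kac}). This one lemma replaces the second corrector and the H\"older
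theory of \cite{HPP}.

\begin{remark}
Several ingredients are borrowed. The corrector $Y^\eps$, the identification of $\bar V$ as
the limit of $\E(b^\eps)^2$, and the four-point bound \eqref{e:four} come from \cite{HPP};
all are proved afresh here. Splitting the Feynman--Kac exponent into a corrector and a
martingale is the method of Kipnis and Varadhan \cite{KV}, and is done for related
equations in \cite{IPP,PP,GB}. Our argument is closest to \cite[Section~4]{GB}, where the
bracket of the martingale is controlled by a four-point bound, and to the case $\alpha=0$
of \cite{PP}, where exponential moments are estimated for a frozen potential.
Lemma~\ref{lem:Kac} rests on Kac's moment formula (see \cite{FP}), used in the manner of
Khas'minskii \cite{Kh}. Effective potentials given by the weak limit of a squared gradient
are familiar from work of Tartar, see \cite{BG}.
\end{remark}

Section~\ref{sec:bounds} contains the lemma on Brownian functionals and the proofs of the
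two facts above. In Section~\ref{sec:final}, we show by an argument involving only
deterministic potentials that they imply the theorem. Apart from textbook analysis and
stochastic calculus, no outside result is used.

\begin{remark}
We fix $T>0$ and work on the strip $S=\R\times[0,T]$, with points $z=(x,t)$, $z'=(x',t')$,
and so on. Constants, including those implicit in $\lesssim$, may depend on $T$ and on the
law of $V$, but never on $\eps$.
\end{remark}

\section{Estimates of the corrector}\label{sec:bounds}

We first set up the space in which the estimates are to be read, and then turn to
$Y^\eps$ itself.

\subsection{A weighted $L^2$ space and Brownian functionals}

Let $w(x)=(1+|x|)^{5/4}$, and let $H$ be the Hilbert space of functions on $S$ with norm
\[
\|f\|^2=\int_S\frac{f(z)^2}{w(x)}\,dz\;.
\]
Since $1/w$ is integrable, constants belong to $H$, and any measurable random field $f$
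satisfies
\begin{equation}\label{e:inH}
\E\|f\|^2\lesssim\sup_{z\in S}\E f(z)^2\;.
\end{equation}
In particular, $V_\eps\in H$ almost surely.

Write $p(z)=p_t(x)=(4\pi t)^{-1/2}e^{-x^2/4t}$ for $t>0$ and $p(z)=0$ for $t\le 0$, and set
\[
Gf(z)=\int_Sp(z-z')f(z')\,dz'\;,\qquad G'f(z)=\int_S\partial_xp(z-z')f(z')\,dz'\;.
\]
Both operators are bounded on $H$ by Young's convolution inequality, because
$w(x')\le w(x)w(x-x')$ and $\sqrt w\,(p+|\partial_xp|)\in L^1(S)$. Moreover,
$G'f=\partial_xGf$ in the sense of distributions. For every $c$ one has
$e^{c|x|}p\in L^2(S)$, so by the continuity of translations in $L^2$, the function $Gf$ is
continuous as soon as $e^{-c|x|}f\in L^2(S)$ for some $c$.

Let $B$ be a Brownian motion started at $0$ with generator $\partial_x^2$, so that
$\langle B\rangle_s=2s$. Expectation over $B$ alone is denoted by $\EB$. For $f\in H$ and
$z\in S$, we put
\[
I_z(f)=\int_0^tf(x+B_s,t-s)\,ds\;.
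\]

\begin{lemma}\label{lem:Kac}
There is a constant $C$ such that, for all $f\in H$, $z\in S$ and $n\ge1$,
\begin{equation}\label{e:moments}
\frac1{n!}\,\EB I_z(|f|)^n\le e^{|x|}\,\frac{C^n\|f\|^n}{(n!)^{1/8}}\;.
\end{equation}
Consequently, $e^{-|x|}\,\EB e^{I_z(|f|)}$ is bounded uniformly over $z\in S$ and over $f$
in any bounded subset of $H$. Furthermore, if $f_k\to0$ weakly in $H$ and $z_k\to z$ in $S$,
then $\EB I_{z_k}(f_k)^2\to0$.
\end{lemma}

\begin{proof}
Ordering the times of integration and using the Markov property gives Kac's formula
\begin{equation}\label{e:Kac}
\frac1{n!}\,\EB I_z(f)^n=\int_{S^n}K_z\,f^{\otimes n}\;,\qquad
K_z(z_1,\dots,z_n)=p(z-z_1)\prod_{i=2}^np(z_{i-1}-z_i)\;.
\end{equation}
This holds for $f\ge0$, and for all $f\in H$ once \eqref{e:moments} is known. The kernel
vanishes unless $t_1>\dots>t_n$, and the integral of $(f^2/w)^{\otimes n}$ over this region
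is $\|f\|^{2n}/n!$. By the Cauchy--Schwarz inequality, \eqref{e:moments} therefore follows
from
\begin{equation}\label{e:kernel}
\int_{S^n}K_z^2\,w^{\otimes n}\le C^n(n!)^{3/4}e^{2|x|}\;.
\end{equation}
Since $p_s^2=(8\pi s)^{-1/2}p_{s/2}$, the left hand side of \eqref{e:kernel} equals
\[
\int_{0=s_0<\dots<s_n<t}\EB\Bigl[\prod_{i=1}^nw(x+B_{s_i/2})\Bigr]
\prod_{i=1}^n\frac{ds_i}{\sqrt{8\pi(s_i-s_{i-1})}}
\le\frac{(T/8)^{n/2}}{\Gamma(1+n/2)}\,\sup_{s\le T}\EB w(x+B_s)^n\;,
\]
where we used H\"older's inequality and Dirichlet's integral. As
$(1+|y|)^n\le n!\,e^{1+|y|}$, the supremum is at most $C(n!)^{5/4}e^{2|x|}$. Stirling's
formula gives $\Gamma(1+n/2)\ge C^{-n}\sqrt{n!}$, whence \eqref{e:kernel}. Summing
\eqref{e:moments} over $n$ yields the exponential bound.

For the last claim, take $n=2$ in \eqref{e:Kac}. Since
$K_z(z_1,z_2)=K_0(z_1-z,z_2-z)$, the bound \eqref{e:kernel} and the continuity of
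translations show that $K_{z_k}\to K_z$ strongly in $L^2(S^2,w^{\otimes2})$. In the dual
space $L^2(S^2,1/w^{\otimes2})$, the sequence $f_k\otimes f_k$ is bounded and tends to zero
against product functions, so it tends to zero weakly. The pairing \eqref{e:Kac} thus tends
to zero.
\end{proof}

The next lemma checks that two classical formulas remain valid for potentials in $H$.

\begin{lemma}\label{lem:FK}
Let $W\in H$ and let $u_0$ be as in Theorem~\ref{th:main}. The equation
\begin{equation}\label{e:mild}
v(z)=(p_t*u_0)(x)+G(Wv)(z)
\end{equation}
has exactly one continuous solution on $S$ of at most exponential growth, namely
\begin{equation}\label{e:FK}
v(z)=\EB\bigl[u_0(x+B_t)\,e^{I_z(W)}\bigr]\;.
\end{equation}
Furthermore, for every $z\in S$, one has almost surely
\begin{equation}\label{e:Ito}
I_z(W)=GW(z)+\int_0^tG'W(x+B_s,t-s)\,dB_s\;.
\end{equation}
\end{lemma}

\begin{proof}
The function \eqref{e:FK} grows at most exponentially by Lemma~\ref{lem:Kac} and the
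Cauchy--Schwarz inequality. Expanding the exponential and using the Markov property shows
that it satisfies \eqref{e:mild}, whose right hand side is continuous. If $r$ is the
difference of two solutions, then iterating $r=G(Wr)$ gives
\[
|r(z)|\le \frac C{n!}\,\EB\Bigl[I_z(|W|)^n\sup_{s\le T}e^{C|x+B_s|}\Bigr]\;.
\]
This tends to zero as $n\to\infty$ by dominated convergence, since
$I_z(|W|)^n/n!\le e^{I_z(|W|)}$.

For $W\in\mathcal C_c^\infty$, the identity \eqref{e:Ito} is It\^o's formula for
$s\mapsto GW(x+B_s,t-s)$. In general, take $W_k\in\mathcal C_c^\infty$ converging to $W$ in
$H$. By \eqref{e:moments}, $I_z(W_k)\to I_z(W)$ in $L^2$, and taking expectations gives
$GW_k(z)\to GW(z)$. By It\^o's isometry, the integrands $G'W_k(x+B_s,t-s)$ then form a
Cauchy sequence in $L^2(ds\otimes\PP_B)$. Their limit is $G'W(x+B_s,t-s)$, because
$\EB I_z(|G'W_k-G'W|)\to0$ by \eqref{e:moments} and the boundedness of $G'$.
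\end{proof}

\subsection{Bounds and convergence of $Y^\eps$ and $b^\eps$}

In the above notation, $Y^\eps=GV_\eps$ and $b^\eps=G'V_\eps$. Set $\tau=\eps^\alpha$, so
that $V_\eps(x,t)=\eps^{-1/2}\tau^{-1/4}V(x/\eps,t/\tau)$, and let $h(r)=(1+|r|)^{-q/4}$,
which is bounded and integrable. For $f,g\in L^1(S)$, we write $V_\eps(f)=\int_SfV_\eps$ and
\[
Q(f,g)=\tau^{-1/2}\int_0^T\!\!\int_0^T\|f(\cdot,s)\|_{L^2}\,\|g(\cdot,s')\|_{L^2}\,
h\Bigl(\frac{s-s'}\tau\Bigr)\,ds\,ds'\;.
\]
The following is our only use of the mixing assumption.

\begin{lemma}\label{lem:four}
One has $|\Phi(x,t)|\lesssim h(x)h(t)$ and, for $f,g\in L^1(S)$,
\[
\E V_\eps(f)^4\lesssim Q(f,f)^2\;,\qquad
\bigl|\Cov\bigl(V_\eps(f)^2,V_\eps(g)^2\bigr)\bigr|\lesssim Q(f,g)^2\;.
\]
\end{lemma}

\begin{proof}
The bound on $\Phi$ is immediate from Assumption~\ref{ass:V}. Given four points
$z_1,\dots,z_4$, write $V_i=V(z_i)$, $\Phi_{ij}=\E V_iV_j$ and
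$h_{ij}=h(x_i-x_j)h(t_i-t_j)$, and consider the cumulant
\[
\kappa=\E V_1V_2V_3V_4-\Phi_{12}\Phi_{34}-\Phi_{13}\Phi_{24}-\Phi_{14}\Phi_{23}\;.
\]
Let $D$ be the diameter of the four points. If we order them by their distance to an
endpoint of a diameter, one of the three gaps is at least $D/3$. The points therefore split
into two non-empty groups at distance at least $D/3$.

If one group is a single point, then $\E V_1V_2V_3V_4$ is a covariance between the groups,
and each of the three products contains one as a factor. Otherwise, by the symmetry of
$\kappa$, we may take the groups to be $\{z_1,z_2\}$ and $\{z_3,z_4\}$. The first two terms
then combine into $\Cov(V_1V_2,V_3V_4)$, and the other two are products of covariances
between the groups. In either case, the sixth moment assumption yields
$|\kappa|\lesssim\rho(D/3)\lesssim(1+D)^{-q}\le h_{13}h_{24}$. Hence
\begin{equation}\label{e:four}
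|\Cov(V_1V_2,V_3V_4)|=|\kappa+\Phi_{13}\Phi_{24}+\Phi_{14}\Phi_{23}|
\lesssim h_{13}h_{24}+h_{14}h_{23}\;.
\end{equation}
After rescaling and integrating against $f\otimes f\otimes g\otimes g$, we see that the
covariance in the statement is bounded by a multiple of the square of
\[
\eps^{-1}\tau^{-1/2}\int_{S^2}|f(z)g(z')|\,h\Bigl(\frac{x-x'}\eps\Bigr)
h\Bigl(\frac{t-t'}\tau\Bigr)\,dz\,dz'\le\|h\|_{L^1}\,Q(f,g)\;,
\]
where we applied Young's inequality in the space variables. The same inequality gives
$\E V_\eps(f)^2\lesssim Q(f,f)$, and the fourth moment bound follows by taking $g=f$.
\end{proof}

We apply this to the heat kernel and its derivative, recalling that the $L^2(\R)$ norms of
$p_s$, $\partial_xp_s$ and $\partial_sp_s$ are constant multiples of $s^{-1/4}$, $s^{-3/4}$
and $s^{-5/4}$ respectively.

\begin{lemma}\label{lem:Y}
For every $R\in\mathbf N$, one has $\E\sup_{[-R,R]\times[0,T]}|Y^\eps|\le C_R\,\tau^{1/12}$.
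\end{lemma}

\begin{proof}
Set $\|f\|_*=\bigl(\int_\R\|f(\cdot,s)\|_{L^2}^{3/2}\,ds\bigr)^{2/3}$. Young's inequality in
time gives
\[
Q(f,f)\le\tau^{-1/2}\|h(\cdot/\tau)\|_{L^{3/2}}\|f\|_*^2\lesssim\tau^{1/6}\|f\|_*^2\;.
\]
The function $N(z)=\|p(\cdot+z)-p\|_*$ is even and subadditive, and parabolic scaling shows
that $N(\delta x,\delta^2t)=\delta^{5/6}N(x,t)$. Both $N(1,0)$ and $N(0,1)$ are finite,
since the corresponding integrands have singularities of order at most $3/8$ and are
$O(s^{-9/8})$ at infinity. Thus $N(z)\lesssim|x|^{5/6}+|t|^{5/12}$, and
Lemma~\ref{lem:four} with $f=p(z-\cdot)-p(z'-\cdot)$ yields
\begin{equation}\label{e:incr}
\|Y^\eps(z)-Y^\eps(z')\|_{L^4(\PP)}\lesssim\tau^{1/12}
\bigl(|x-x'|^{5/6}+|t-t'|^{5/12}\bigr)\;.
\end{equation}

We conclude by Kolmogorov's chaining argument. Let $\pi_jz$ be obtained by rounding the
coordinates of $z$ down to the grid $2^{-j}\Z\times4^{-j}\Z$. As $z$ ranges over
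$[-R,R]\times[0,T]$, the pair $(\pi_jz,\pi_{j+1}z)$ takes at most $C_R8^j$ values, so that
\[
\Bigl\|\sup_z|Y^\eps(\pi_{j+1}z)-Y^\eps(\pi_jz)|\Bigr\|_{L^4(\PP)}
\le C_R\,8^{j/4}\,2^{-5j/6}\,\tau^{1/12}=C_R\,2^{-j/12}\tau^{1/12}\;.
\]
The finitely many values $Y^\eps(\pi_0z)$ are controlled by \eqref{e:incr}, since $Y^\eps$
vanishes at time $0$. As $Y^\eps$ is continuous, it remains only to sum over $j\ge0$.
\end{proof}

\begin{lemma}\label{lem:b}
One has $\E b^\eps(z)^4\lesssim1$, uniformly over $z\in S$. Moreover, as $\eps\to0$,
\[
\Cov\bigl(b^\eps(z)^2,b^\eps(z')^2\bigr)\to0\quad\text{if }t\ne t'\;,\qquad
\E b^\eps(z)^2\to\bar V\quad\text{if }t>0\;.
\]
\end{lemma}

\begin{proof}
We have $b^\eps(z)=V_\eps(f_z)$ with $f_z=\partial_xp(z-\cdot)$. Substituting $s=t-\tau a$
and $s'=t'-\tau a'$ in the definition of $Q$, we find
\begin{align*}
Q(f_z,f_{z'})&\lesssim\int_0^\infty\!\!\int_0^\infty(aa')^{-3/4}\,
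h\Bigl(\frac{t-t'}\tau-a+a'\Bigr)\,da\,da'\\
&=C\int_\R|r|^{-1/2}\,h\Bigl(\frac{t-t'}\tau-r\Bigr)\,dr\;.
\end{align*}
The function $|r|^{-1/2}$ is locally integrable and tends to zero at infinity, while $h$ is
bounded, integrable and tends to zero at infinity. Their convolution is therefore bounded
and tends to zero at infinity. By Lemma~\ref{lem:four}, this proves the first two claims.

For the third, we use primes on $p$ for spatial derivatives and note that
$\int p_s'(y+y')\,p_{s'}'(y')\,dy'=-p_{s+s'}''(y)$. Rescaling space by $\eps$ and time by
$\tau$ then gives the identity
\begin{equation}\label{e:mean}
\E b^\eps(z)^2=-\int_0^{t/\tau}\!\!\int_0^{t/\tau}\!\!\int_\R
p_{a+a'}''\bigl(\eps^{1-\alpha/2}y\bigr)\,\Phi(y,a-a')\,dy\,da\,da'\;.
\end{equation}
The integrand is bounded by a multiple of $(a+a')^{-3/2}h(y)h(a-a')$. This is integrable
over $\R\times\R_+^2$, because $\int_0^\infty(r+2a)^{-3/2}\,da=r^{-1/2}$. Since $\alpha<2$,
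$-p_s''(0)=s^{-3/2}/(4\sqrt\pi)$ and $\overline\Phi$ is even, dominated convergence shows
that \eqref{e:mean} tends to
\[
\frac1{4\sqrt\pi}\int_0^\infty\!\!\int_0^\infty
\frac{\overline\Phi(a-a')}{(a+a')^{3/2}}\,da\,da'
=\frac1{2\sqrt\pi}\int_0^\infty\frac{\overline\Phi(r)}{\sqrt r}\,dr=\bar V\;.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:b}
One has $\E\|(b^\eps)^2\|^2\lesssim1$. For every $\varphi\in\mathcal C_c(S)$, the integral
$\int_S\varphi\,((b^\eps)^2-\bar V)$ tends to zero in $L^2(\PP)$ as $\eps\to0$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma~\ref{lem:b} and \eqref{e:inH}. By the same lemma,
$\E\bigl[(b^\eps(z)^2-\bar V)(b^\eps(z')^2-\bar V)\bigr]$ is uniformly bounded and tends to
zero for almost every $(z,z')$. Integrating it against $\varphi\otimes\varphi$ gives the
second.
\end{proof}

\section{Proof of the main result}\label{sec:final}

We begin with a convergence criterion for deterministic potentials. It asks for no bound
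on the potentials themselves.

\begin{theorem}\label{th:det}
Let $W_k\in H$, and set $Y_k=GW_k$ and $b_k=G'W_k$. Suppose that $Y_k\to0$ locally
uniformly on $S$, and that the functions $b_k^2$ belong to $H$ and converge weakly in $H$ to
a constant $c$. Then the solutions $v_k$ to \eqref{e:mild} with $W=W_k$ converge locally
uniformly on $S$ to $v(z)=e^{ct}(p_t*u_0)(x)$.
\end{theorem}

\begin{proof}
Since $v$ is continuous, it suffices to show that $v_k(z_k)\to v(z)$ whenever $z_k\to z$ in
$S$. By Lemma~\ref{lem:FK},
\begin{equation}\label{e:repr}
v_k(z_k)=e^{Y_k(z_k)}\,\EB\bigl[u_0(x_k+B_{t_k})\,e^{M_k}\bigr]\;,\qquad
M_k=\int_0^{t_k}b_k(x_k+B_s,t_k-s)\,dB_s\;,
\end{equation}
and the prefactor tends to $1$. The sequence $b_k^2$ is bounded in $H$, being weakly
convergent, and hence so is $b_k$. Since $b_k=\partial_xY_k$ tends to zero as a
distribution, it follows that $b_k\to0$ weakly in $H$.

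We first identify the limiting law of $(B_{t_k},M_k)$. Fix $\theta,\sigma\in\R$ and set
\[
A_k=I_{z_k}\bigl((\theta+\sigma b_k)^2\bigr)\;,\qquad A=(\theta^2+c\sigma^2)\,t\;,
\]
so that $\theta B_{t_k}+\sigma M_k$ is a stochastic integral with bracket $2A_k$. The
functions $(\theta+\sigma b_k)^2$ converge weakly in $H$ to $\theta^2+c\sigma^2$. By
Lemma~\ref{lem:Kac}, $A_k\to A$ in $L^2$ and $\sup_k\EB e^{2A_k}<\infty$, so that
$e^{A_k}\to e^A$ in $L^1$. The complex exponential local martingale with terminal value
$\exp(i\theta B_{t_k}+i\sigma M_k+A_k)$ is dominated by $e^{A_k}$, and therefore has mean
$1$. Thus
\[
\bigl|e^A\,\EB e^{i\theta B_{t_k}+i\sigma M_k}-1\bigr|\le\EB\bigl|e^A-e^{A_k}\bigr|\to0\;.
\]
This shows that $(B_{t_k},M_k)$ converges in law to $(B_t,M)$, where $M$ is a centred
Gaussian variable of variance $2ct$, independent of $B_t$.

Next, $\exp(8M_k-64I_{z_k}(b_k^2))$ is the terminal value of a positive local martingale
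started at $1$, so its mean is at most $1$. By the Cauchy--Schwarz inequality and
Lemma~\ref{lem:Kac},
\[
\sup_k\EB e^{4M_k}\le\sup_k\bigl(\EB e^{64I_{z_k}(b_k^2)}\bigr)^{1/2}<\infty\;.
\]
As $u_0(x_k+B_{t_k})$ is bounded in $L^4$, the variables $u_0(x_k+B_{t_k})e^{M_k}$ are
bounded in $L^2$, hence uniformly integrable. They converge in law to $u_0(x+B_t)e^M$ by the
continuity of $u_0$. The expectation in \eqref{e:repr} therefore converges to
$e^{ct}(p_t*u_0)(x)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take $T$ such that $K\subset S$, and choose a countable set
$\mathcal D\subset\mathcal C_c(S)$ which is dense in $L^2(S,w\,dz)$, the dual of $H$. By
Lemma~\ref{lem:Y} and Corollary~\ref{cor:b}, every sequence of values of $\eps$ tending to
zero has a subsequence $\eps_k$ along which, almost surely,
\[
Y^{\eps_k}\to0\ \text{ locally uniformly}\;,\qquad
\int_S\varphi\,\bigl((b^{\eps_k})^2-\bar V\bigr)\to0\ \text{ for all }\varphi\in\mathcal D\;.
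\]
It suffices to prove convergence in probability along such a subsequence.

Given $L>0$, let $\Omega_k$ be the event $\{\|(b^{\eps_k})^2\|\le L\}$. For almost every
$\omega$, the indices $k$ with $\omega\in\Omega_k$ are either finite in number, or form a
subsequence along which $(b^{\eps_k})^2\to\bar V$ weakly in $H$. In the latter case,
Theorem~\ref{th:det} applies along that subsequence with $W_k=V_{\eps_k}$ and $c=\bar V$.
Hence $\mathbf 1_{\Omega_k}\sup_K|u^{\eps_k}-u|\to0$ almost surely. For every $\delta>0$,
Markov's inequality and Corollary~\ref{cor:b} then give
\[
\limsup_{k\to\infty}\PP\Bigl(\sup_K|u^{\eps_k}-u|>\delta\Bigr)
\le\sup_k\PP(\Omega_k^c)\lesssim L^{-2}\;.
\]
Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{remark}
The condition $\alpha<2$ was used only to evaluate the limit of \eqref{e:mean}. For
$\alpha=2$ and $\beta=1$, the identity $p_s''=\partial_sp_s$ shows that this limit is
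$\int_0^\infty\!\int_\R p_t(x)\Phi(x,t)\,dx\,dt$. The same proof thus also covers the
diffusive scaling of \cite{PP}, with this constant in place of \eqref{e:Vbar}.
\end{remark}

\end{document}
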